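\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\secref}[1]{\S\ref{#1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathbb M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Phiadj}{\Phi^{\vee}}
\newcommand{\qquot}{/\!\!/}

\title[Semistable sheaves and Kronecker modules]
{A direct comparison of semistable\\ sheaves and Kronecker modules}
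\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, in any characteristic, of the theorem of
\'Alvarez-C\'onsul and King that the semistability of a sheaf on a
projective scheme is detected by a Kronecker module. The boundedness
theorem and the Le Potier--Simpson estimates, which the original proof
quotes, are obtained on the way from one inequality about projection from
a point. The argument also removes the purity hypothesis from the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix a projective scheme $X$ over an algebraically closed field $\kk$ of
any characteristic, a very ample line bundle $\cO(1)$ and a Hilbert
polynomial $P$. The semistable sheaves on $X$ with this polynomial have a
projective moduli space. This is due to Mumford and Seshadri \cite{Se} for
curves, to Gieseker \cite{Gi} and Maruyama \cite{Ma} for torsion-free
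sheaves, and to Simpson \cite{Si} for pure sheaves. The case of positive
characteristic was completed by Langer \cite{La1,La2}.

\'Alvarez-C\'onsul and King \cite{AK} organised the construction around
the functor
\[
  \Phi(E)=H^0(E(n))\oplus H^0(E(m))
\]
from sheaves to Kronecker modules. Their main theorem
\cite[Theorem~5.10]{AK} says that, for $m\gg n\gg0$, a sheaf $E$ with
Hilbert polynomial $P$ is semistable exactly when it is pure and
$n$-regular and $\Phi(E)$ is semistable. In that case $\Phi$ also matches
the subobjects and factors that define stability and S-equivalence on the
two sides. Our purpose is to prove this theorem from first principles.

The shortest complete proof that we know of in the literature has four
stages. First, semistable sheaves are bounded. Langer's simplified proof
\cite{La3} establishes Bogomolov's inequality on projective space by
changes of polarisation, deduces a restriction theorem and then uses an
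induction due to Maruyama. Second, $h^0$ is bounded in terms of the rank
and the maximal slope. This comes from the Grauert--M\"ulich theorem in
characteristic zero \cite[\S3.3]{HL} and from Bogomolov's inequality in
general \cite{La2}. Xu and Zhuang \cite[Theorem~1.2]{XZ}, extending a note
of Langer, have recently obtained the optimal bound by means of
Fourier--Mukai transforms to Grassmannians. Third, these two results are
combined with Grothendieck's boundedness lemma for quotients to give the
Le Potier--Simpson criterion for semistability \cite[Theorem~4.4.1]{HL}.
Fourth, the criterion is transferred to modules in \cite[\S5]{AK}, using
further bounded families and a correspondence between globally generated
subsheaves and `tight' submodules.

We replace the geometric input to all of this by a single inequality. Let
$F$ be a torsion-free sheaf of rank $s$ and maximal slope $\mu$ on
$\PP^d$. Blow up a general point and take the direct image of $F$ on the
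space $\PP^{d-1}$ of lines through that point. Then the $i$th
Harder--Narasimhan slope of the direct image is at most
\begin{equation}\label{eq:intro}
  \mu+1-i/s .
\end{equation}
The proof (Lemma~\ref{lem:key}) consists of restricting one first Chern
class to a line, to the exceptional divisor and to the complement of that
divisor. Summing over $i$ bounds $h^0(F)$ by induction on $d$. The same
sum, with $s-1$ in place of $s$, shows that a sheaf which is very
unbalanced on a general line has few sections. Mumford's hyperplane
argument handles the remaining sheaves, and it gives regularity and the
sharp estimate for sections at the same time (Theorem~\ref{thm:count}).
The passage to modules is then a dimension count
(Proposition~\ref{prop:weight}), which serves for both directions of the
main result, Theorem~\ref{thm:main}.

Beyond basic sheaf cohomology, the proof quotes only the existence of
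Harder--Narasimhan filtrations, the splitting of bundles on $\PP^1$ and
the Castelnuovo--Mumford lemma. It uses no Bogomolov inequality,
restriction theorem, Quot scheme or boundedness theorem.

The result is also somewhat stronger than the original. The integers $n$
and $m$ depend only on $P$, and $m$ is subject to an explicit numerical
condition. More importantly, purity need not be assumed, which answers a
question in \cite[Remarks~5.2 and~5.12]{AK}. As a consequence, the moduli
space is projective by construction (Theorem~\ref{thm:moduli}), with no
appeal to Langton's theorem.

Several ideas below are borrowed. The functor $\Phi$, the use of its
adjoint and the formal treatment of subobjects come from \cite{AK}.
Taking direct images along the lines through a point is a classical
technique for bundles on $\PP^d$ (see \cite{OSS}). Studying the subsheaves
generated by the Harder--Narasimhan filtration of a direct image is Xiao's
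method \cite{Xi}, and such filtrations are used to count sections in
\cite{Ch} and \cite{XZ}. Corollary~\ref{cor:crude} is weaker than the
bound of \cite{XZ} and is included because its proof is so short.
Proposition~\ref{prop:balanced} adapts the induction of Mumford
\cite[Lecture~14]{Mu} and Kleiman \cite{Kl}. The reduction from $X$ to
$\PP^d$ is due to Simpson and Le Potier (see \cite{Si} and \cite{La3}).

\section{Background on sheaves and modules}
\label{sec:background}

In this section, we fix notation and state the standard facts that we use,
for sheaves on $X$ in \secref{sub:sheaves}, for sheaves on $\PP^d$ in
\secref{sub:slopes} and for Kronecker modules in \secref{sub:modules}. All
sheaves are coherent. We regard $X$ as embedded by $\cO(1)$ in a
projective space $\PP$.

\subsection{Sheaves}
\label{sub:sheaves}

A non-zero sheaf $E$ of dimension $d$ has Hilbert polynomial
$P_E(\ell)=r(E)\ell^d/d!+\cdots$, where the \emph{multiplicity} $r(E)$ is
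a positive integer. We put $p_E=P_E/r(E)$ and $r(0)=0$. Polynomials are
ordered by their values at large arguments. The sheaf $E$ is \emph{pure}
if all its non-zero subsheaves $E'$ have dimension $d$. It is
\emph{semistable} if moreover $p_{E'}\le p_E$ for all of them, and
\emph{stable} if in addition equality holds only for $E'=E$. A pure sheaf
has a Harder--Narasimhan filtration, whose factors are semistable of
dimension $d$ with strictly decreasing reduced polynomials $p$
\cite[Theorem~1.3.4]{HL}.

We call $E$ \emph{$n$-regular} if $H^i(E(n-i))=0$ for all $i>0$.

\begin{lemma}[{\cite[Lecture~14]{Mu}}]\label{lem:CM}
Let $E$ be $n$-regular and $\ell\ge n$. Then $E$ is $\ell$-regular,
$E(\ell)$ is globally generated and has no higher cohomology, and
$H^0(E(\ell))$ is spanned by the products of sections of $E(n)$ with forms
of degree $\ell-n$.
\end{lemma}

\subsection{Slopes and splitting types}
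\label{sub:slopes}

Let $F$ be a torsion-free sheaf of rank $s>0$ on $\PP^d$, where $d\ge1$.
Then
\begin{equation}\label{eq:RR}
  P_F(\ell)=s\binom{\ell+d}{d}+(\deg F)\binom{\ell+d-1}{d-1}
  +\text{lower terms},
\end{equation}
and the \emph{slope} of $F$ is $(\deg F)/s$. We write
\[
  \mu_1(F)\ge\dots\ge\mu_s(F)
\]
for the slopes of the factors of its Harder--Narasimhan filtration with
respect to slope \cite[Theorem~1.6.7]{HL}, each repeated according to its
rank. Non-zero subsheaves of $F$ have slope at most $\mu_1(F)$, and
non-zero torsion-free quotients have slope at least $\mu_s(F)$.

The sheaf $F$ is locally free in codimension one. By semicontinuity, there
is a dense open set of lines $L$, which we call \emph{general}, along
which $F$ is locally free and
\[
  F|_L\cong\bigoplus_j\cO_L(a_j),\qquad a_1\ge\dots\ge a_s,
\]
with integers $a_j=a_j(F)$ independent of $L$. Their sum is $\deg F$.
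Restricting subsheaves to lines shows that $\mu_1(F)\le a_1(F)$.

If $d\ge2$, then the restriction of $F$ to a general hyperplane is
torsion-free and has the same $a_j$. Indeed, embed $F$ in some
$\cO(\ell)^{\oplus s}$, and take a hyperplane that contains a general line
but no associated point of the cokernel.

\subsection{Kronecker modules}
\label{sub:modules}

Following \cite{AK}, for $m>n$ we put
\[
  H=H^0(\cO_X(m-n)),\quad T=\cO_X(-n)\oplus\cO_X(-m),\quad
  A=\begin{pmatrix}\kk&H\\0&\kk\end{pmatrix}.
\]
A \emph{module} will be a finite dimensional right $A$-module, that is, a
vector space $M=V\oplus W$ with a linear map $V\otimes H\to W$. We write
$V'H$ for the image of $V'\otimes H$, so that the submodules are the
$V'\oplus W'$ with $V'H\subset W'$. A non-zero module has \emph{slope}
$\dim V/\dim W\in[0,\infty]$. It is \emph{semistable} if no non-zero
submodule has larger slope, and \emph{stable} if all proper non-zero
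submodules have smaller slope.

Multiplication of sections makes $\Phi(E)=\Hom_X(T,E)$ a module. In the
other direction, $\Phiadj(M)=M\otimes_AT$ is the push-out of
\begin{equation}\label{eq:pushout}
  V\otimes\cO_X(-n)\longleftarrow V\otimes H\otimes\cO_X(-m)
  \longrightarrow W\otimes\cO_X(-m).
\end{equation}
A map from this push-out to $E$ is the same as a module map
$M\to\Phi(E)$. Thus $\Phiadj$ is left adjoint to $\Phi$, and so it is
right exact. The next lemma is \cite[Theorem~3.4]{AK}. Taking the syzygy
on $\PP$ spares us the hypothesis on $m-n$ made there.

\begin{lemma}\label{lem:counit}
If $E$ is $n$-regular, then the counit $\Phiadj\Phi(E)\to E$ is an
isomorphism.
\end{lemma}

\begin{proof}
Write $\Phi(E)=V\oplus W$, and let $K$ be the kernel of the surjection
$V\otimes\cO_X(-n)\to E$. The map $V\otimes H\to W$ is surjective with
kernel $H^0(K(m))$. By \eqref{eq:pushout}, $\Phiadj\Phi(E)$ is therefore
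the cokernel of
\[
  H^0(K(m))\otimes\cO_X(-m)\to V\otimes\cO_X(-n),
\]
and it suffices to show that $K(m)$ is globally generated. Now $K$ is a
quotient of the kernel of $V\otimes\cO_\PP(-n)\to E$. This kernel is
$(n+1)$-regular by the long exact cohomology sequence, because
$V=H^0(E(n))$ and both $E$ and $\cO_\PP(-n)$ are $n$-regular. So
Lemma~\ref{lem:CM} applies.
\end{proof}

\section{Counting sections on projective space}
\label{sec:count}

In this section, we show that an upper bound for the Hilbert polynomial of
a torsion-free sheaf on $\PP^d$ is also an upper bound for $h^0(F(n))$,
from a point on that depends only on the bound and on the maximal slope.
The inequality \eqref{eq:intro} is proved in \secref{sub:point}. We use it
in \secref{sub:unbalanced} to deal with the sheaves for which $a_1$ is
large, and we treat the others in \secref{sub:hyperplane}. We write
$t_+=\max(t,0)$.

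\subsection{Projection from a point}
\label{sub:point}

Let $F$ be torsion-free of rank $s$ on $\PP^d$, with $d\ge2$, and choose a
point $x$ on a general line. Then $F$ is locally free near $x$, and a
dense open set of the lines through $x$ are general. Let
\[
  \PP^d\xleftarrow{\ \sigma\ }Y\xrightarrow{\ q\ }\PP^{d-1}
\]
be the blow-up of $x$ and the projection from $x$. The fibres of $q$ are
the lines through $x$, and $q$ maps the exceptional divisor $D$
isomorphically onto $\PP^{d-1}$. The Picard group of $Y$ has as a basis
the classes $\xi$ of $\sigma^*\cO(1)$ and $\eta=\xi-D$ of $q^*\cO(1)$.

The sheaf $\sigma^*F$ is torsion-free. Hence so is, for each integer $k$,
\begin{equation}\label{eq:Fk}
  F_k=q_*\bigl(\sigma^*F(-kD)\bigr),
  \qquad\text{and}\qquad \rk F_k=\sum_j(a_j-k+1)_+ .
\end{equation}
By the projection formula, a section of $F(n)$ that vanishes to order at
least $n+k$ at $x$ gives a section of $F_k(n)$. This vanishing imposes at
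most $s\,h^0(\cO_{\PP^d}(n+k-1))$ linear conditions, and none if
$n+k\le0$. So, for all $n$ and $k$,
\begin{equation}\label{eq:jets}
  h^0(F(n))\le s\,h^0(\cO_{\PP^d}(n+k-1))+h^0(F_k(n)).
\end{equation}

\begin{lemma}\label{lem:key}
Suppose that $\mu_1(F)\le\mu$ and that $a_j(F)\ge k$ for at most $\rho$
indices $j$. Then
\[
  \mu_i(F_k)\le\mu+1-i/\rho\qquad\text{for } 1\le i\le\rk F_k .
\]
\end{lemma}

\begin{proof}
Put $t=\mu_i(F_k)$. Let $B$ be the first term of the Harder--Narasimhan
filtration of $F_k$ that has rank at least $i$, so that the minimal slope
of $B$ is $t$. Let $G$ be the image of $q^*B\to\sigma^*F(-kD)$, and write
\[
  u=\rk G,\qquad c_1(G)=\alpha\xi+\beta\eta .
\]
We restrict $G$ in three ways.

\emph{To a general fibre $L=q^{-1}(y)$.} By generic flatness and base
change, $G|_L$ is a subsheaf of $F|_L(-k)$ of rank $u$ and degree
$\alpha$, and the fibre of $B$ at $y$ injects into $H^0(G|_L)$ and
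generates $G|_L$. A globally generated subsheaf of $F|_L(-k)$ lies in
$\bigoplus_{a_j\ge k}\cO_L(a_j-k)$ and has no $H^1$. Hence
\[
  1\le u\le\rho,\qquad i\le h^0(G|_L)=\alpha+u .
\]

\emph{To $D\cong\PP^{d-1}$.} As $G$ is torsion-free, a locally free
resolution of $G$ restricts to one of $G|_D$. So $G|_D$ has rank $u$ and
degree $\beta$. It is a quotient of $(q^*B)|_D=B$, and dividing out its
torsion does not raise its degree. Hence
\[
  \beta\ge ut .
\]

\emph{To $Y\setminus D=\PP^d\setminus\{x\}$.} Here $G$ is a subsheaf of
$F$, and both $\xi$ and $\eta$ restrict to the hyperplane class. Since
$d\ge2$, any extension of $G$ to a subsheaf of $F$ on $\PP^d$ has degree
$\alpha+\beta$. Hence
\[
  \alpha+\beta\le u\mu .
\]

Together these give $i\le u(\mu+1-t)$, so that
$t\le\mu+1-i/u\le\mu+1-i/\rho$.
\end{proof}

The characteristic plays no role here, because the only map along which we
pull back a bound on slopes is the isomorphism $q|_D$.

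For $d\ge1$, consider the non-negative, non-decreasing function
\[
  g_d(t)=(t+d)_+^d/d! .
\]

\begin{corollary}\label{cor:crude}
Every torsion-free sheaf $F$ on $\PP^d$ satisfies
\[
  h^0(F(n))\le\sum_i g_d\bigl(n+\mu_i(F)\bigr).
\]
\end{corollary}

\begin{proof}
For $d=1$ this is an equality. For $d\ge2$, after twisting and passing to
Harder--Narasimhan factors, we may assume that $n=0$ and that all the
$\mu_i(F)$ have the same value $\mu$. We use \eqref{eq:jets} with $k=0$,
induction on $d$ and Lemma~\ref{lem:key} with $\rho=s$, to get
\[
  h^0(F)\le h^0(F_0)\le\sum_{i\ge1}g_{d-1}(\mu+1-i/s)
  \le s\int_{-\infty}^{\mu+1}g_{d-1}(t)\,dt=s\,g_d(\mu).\qedhere
\]
\end{proof}

\subsection{Unbalanced sheaves}
\label{sub:unbalanced}

For the rest of this section, $Q$ is an integer-valued polynomial of
degree $d\ge1$, written as
\[
  Q(\ell)=s\binom{\ell+d}{d}+e\binom{\ell+d-1}{d-1}+\text{lower terms},
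\]
with integers $s>0$ and $e$. Also, $F$ is a torsion-free sheaf of rank $s$
on $\PP^d$ with $P_F\le Q$. In particular, $\deg F\le e$ by
\eqref{eq:RR}. We are looking for an integer $N$ for which one of the
following alternatives must hold.
\begin{enumerate}
\item[(i)] $P_F=Q$ and $F$ is $N$-regular.
\item[(ii)] $h^0(F(n))<Q(n)$ for all $n\ge N$.
\end{enumerate}
Both alternatives persist when $N$ is increased, and (ii) implies that
$P_F\ne Q$.

\begin{proposition}\label{prop:unbalanced}
Given $Q$ and $\mu$, there are $c$ and $N$ such that every $F$ as above
with $\mu_1(F)\le\mu$ satisfies either $a_1(F)\le c$ or \textup{(ii)}.
\end{proposition}

\begin{proof}
If $d=1$ or $s=1$, then $a_1(F)=\mu_1(F)\le\mu$. So assume $d,s\ge2$. For
integers $a\le e/s$ and $n$, define
\[
  \Psi_a(n)=s\,h^0(\cO_{\PP^d}(n+a))
  +\sum_{i=1}^{e-sa}g_{d-1}\Bigl(n+\mu+1-\frac{i}{s-1}\Bigr).
\]
If $a=a_s(F)$ and $k=a+1$, then $F_k$ has rank $\deg F-sa\le e-sa$ by
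\eqref{eq:Fk}, and Lemma~\ref{lem:key} applies with $\rho=s-1$. Thus
\eqref{eq:jets}, together with Corollary~\ref{cor:crude} for $F_k$, gives
\begin{equation}\label{eq:Psi}
  h^0(F(n))\le\Psi_{a_s(F)}(n)\qquad\text{for all } n.
\end{equation}

It remains to compare the explicit functions $\Psi_a$ with $Q$. For fixed
$a$ and large $n$, $\Psi_a(n)$ is a polynomial with the same two leading
coefficients as $Q$. So there is a finite limit
\[
  \lambda_a=\lim_{n\to\infty}\bigl(\Psi_a(n)-Q(n)\bigr)/n^{d-2}.
\]
When $a$ is replaced by $a-1$, the first term of $\Psi_a(n)$ drops by
\[
  s\,h^0(\cO_{\PP^{d-1}}(n+a))\ge s\,g_{d-1}(n+a-d+1),
\]
while the sum gains $s$ terms, each with $i>e-sa$. Since $s/(s-1)>1$,
there is an integer $a^*\le e/s$ such that
\[
  \mu+1-\frac{e-sa}{s-1}\le a-d\qquad\text{for all } a\le a^* .
\]
Hence, for $a\le a^*$ and for every $n$,
\begin{equation}\label{eq:step}
  \Psi_a(n)-\Psi_{a-1}(n)\ge
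  s\bigl(g_{d-1}(n+a-d+1)-g_{d-1}(n+a-d)\bigr)\ge0 .
\end{equation}
In the limit, the first inequality gives
$\lambda_a-\lambda_{a-1}\ge s/(d-2)!$. We may therefore fix $b\le a^*$
with $\lambda_b<0$, and then $N$ such that $\Psi_b(n)<Q(n)$ for all
$n\ge N$.

If $a_s(F)\le b$, then (ii) follows from \eqref{eq:Psi} and
\eqref{eq:step}. Otherwise all the $a_j(F)$ exceed $b$, and so
$a_1(F)\le e-(s-1)b$.
\end{proof}

\subsection{Restriction to a hyperplane}
\label{sub:hyperplane}

\begin{proposition}\label{prop:balanced}
Given $Q$ and $c$, there is an $N$ such that every $F$ as above with
$a_1(F)\le c$ satisfies \textup{(i)} or \textup{(ii)}.
\end{proposition}

\begin{proof}
Restriction to a general hyperplane gives an exact sequence
\[
  0\to F(-1)\to F\to\bar F\to0 .
\]
Put $\bar Q(\ell)=Q(\ell)-Q(\ell-1)$, so that $P_{\bar F}\le\bar Q$. Then
$\bar F$ satisfies (i) or (ii), relative to $\bar Q$ and to some $\bar N$
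that depends only on $Q$ and $c$. For $d\ge2$ this holds by induction and
\secref{sub:slopes}. For $d=1$, $\bar F$ is a vector space of dimension
$s=\bar Q$, so (i) holds with $\bar N=0$.

It follows that the integers $\delta(n)=h^0(F(n))-Q(n)$ satisfy
\begin{equation}\label{eq:delta}
  \delta(n)-\delta(n-1)\le h^0(\bar F(n))-\bar Q(n)\le0
  \qquad\text{for } n\ge\bar N .
\end{equation}
As $\mu_1(F)\le c$, Corollary~\ref{cor:crude} gives an integer
$\Delta\ge0$, depending only on $Q$ and $c$, with
$\delta(\bar N-1)\le\Delta$. We take $N=\bar N+\Delta$. If
$\delta(n)<\delta(n-1)$ for all $n$ from $\bar N$ to $N$, then
$\delta(N)<0$, and (ii) holds by \eqref{eq:delta}.

Otherwise, both inequalities in \eqref{eq:delta} are equalities at some
$n_0$ with $\bar N\le n_0\le N$. The second equality means that $\bar F$
satisfies (i). The first means that $H^0(F(n))\to H^0(\bar F(n))$ is
surjective for $n=n_0$, and then Lemma~\ref{lem:CM} for $\bar F$ shows
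that it is surjective for all $n\ge n_0$. Therefore
\[
  H^i(F(n-1))\to H^i(F(n))
\]
is injective whenever $i\ge1$ and $n>n_0-i$, by this surjectivity when
$i=1$ and by the regularity of $\bar F$ when $i\ge2$. By Serre vanishing,
$F$ is $n_0$-regular, and hence $N$-regular. Finally,
$P_{\bar F}=\bar Q$ means that $P_F-Q$ is a constant, which equals
$\delta(n)$ for all $n\ge N$. If it is zero we have (i), and if it is
negative we have (ii).
\end{proof}

The two propositions together prove the main result of this section.

\begin{theorem}\label{thm:count}
Given $Q$ and $\mu$, there is an $N$ such that every torsion-free sheaf
$F$ of rank $s$ on $\PP^d$ with $P_F\le Q$ and $\mu_1(F)\le\mu$ satisfies
\textup{(i)} or \textup{(ii)}. \qed
\end{theorem}

\section{Comparison of semistability}
\label{sec:comparison}

In this section, we return to $X$ and prove the main theorem. In
\secref{sub:reduction} we transfer Theorem~\ref{thm:count} to $X$ and
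prove a lower bound for products of sections. These two results determine
the choice of $n$ and $m$ in \secref{sub:choice}, and the comparison is
made in \secref{sub:main}.

From now on $P(\ell)=r\ell^d/d!+\cdots$ is the Hilbert polynomial of some
non-zero sheaf on $X$, and $p=P/r$.

\begin{definition}
A sheaf $F$ on $X$ is \emph{dominated} (by $P$) if every non-zero subsheaf
$F'\subset F$ has dimension $d$ and satisfies $r(F')\le r$ and
$p_{F'}\le p$.
\end{definition}

Subsheaves of dominated sheaves are dominated. So is every semistable
sheaf $F$ of dimension $d$ with $r(F)\le r$ and $p_F\le p$.

\subsection{Reduction to projective space}
\label{sub:reduction}

Let $F$ be pure of dimension $d$. Choose coordinates $z_0,z_1,\dots$ on
$\PP$ such that $z_0,\dots,z_d$ have no common zero on the
scheme-theoretic support of $F$. They define a finite map $\pi$ from this
support to $\PP^d$. The sheaf $\pi_*F$ is torsion-free of rank $r(F)$, and
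its twists have the same cohomology as those of $F$. Every coordinate acts
as a map
\[
  z_j\colon\pi_*F(-1)\to\pi_*F .
\]
A subsheaf $G\subset\pi_*F$ comes from a subsheaf of $F$ exactly when all
these maps send $G(-1)$ into $G$.

\begin{proposition}\label{prop:upper}
There is an integer $N_P$, depending only on $P$, such that for all
$n\ge N_P$ and all dominated $F$,
\[
  h^0(F(n))\le r(F)\,p(n).
\]
Equality holds if and only if $P_F=r(F)\,p$, and in that case $F$ is
$n$-regular.
\end{proposition}

\begin{proof}
This is clear if $d=0$ or $F=0$, so we exclude these cases. Put $u=r(F)$
and $\mu_i=\mu_i(\pi_*F)$, and define $\nu$ by
\[
  p(\ell)=\binom{\ell+d}{d}+\nu\binom{\ell+d-1}{d-1}+\text{lower terms}.
\]
Let $i$ be the least index with $\mu_i-\mu_{i+1}>1$, or $i=u$ if there is
none. The Harder--Narasimhan filtration of $\pi_*F$ has a term $G$ of rank
$i$, and comparing slopes gives $\Hom(G(-1),\pi_*F/G)=0$. So $G$ comes
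from a subsheaf of $F$. As $F$ is dominated, $G$ has slope at most $\nu$,
by \eqref{eq:RR}. Hence
\[
  \mu_1\le\mu_i+i-1\le\nu+r-1 .
\]
Now apply Theorem~\ref{thm:count} to $(\pi_*F)^{\oplus r}$, with $Q=uP$
and $\mu=\nu+r-1$. Let $N_P$ be the largest of the resulting integers $N$
for $u=1,\dots,r$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $F$ be pure of dimension $d$ with $r(F)\le r$, and let
$V\subset H^0(F(n))$ be a subspace that generates $F(n)$. If $m\ge n+r$,
then
\[
  \dim VH\ge r(F)\binom{m-n-r+d}{d}.
\]
\end{lemma}

\begin{proof}
The generic stalk of $\pi_*F$ is a vector space of dimension $r(F)$ over
the function field $K$ of $\PP^d$. It is generated by $z_0^{-n}V$ under
the $K$-linear operators $z_j/z_0$. Let $S_l$ be the space of forms of
degree $l$ on $\PP$. The $K$-spans of $z_0^{-n-l}VS_l$, for $l\ge0$, form
an increasing chain that exhausts the stalk, and the chain is constant
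once two consecutive terms agree. So $VS_r$ contains $r(F)$ sections that
are independent over $K$. Their products with the monomials of degree
$m-n-r$ in $z_0,\dots,z_d$ are linearly independent elements of $VH$.
\end{proof}

\subsection{The choice of twists}
\label{sub:choice}

Increase $N_P$ if necessary, so that $P(\ell)>0$ for all $\ell\ge N_P$. We
impose two conditions, which remain in force for the rest of the paper.
\begin{enumerate}
\item[(T:1)] $n\ge N_P$.
\item[(T:2)] $m\ge n+r$ and
$\displaystyle\binom{m-n-r+d}{d}>\Bigl(1-\frac1{rP(n)}\Bigr)p(m)$.
\end{enumerate}
For fixed $n$, condition (T:2) holds for all large $m$, because the
binomial coefficient and $p(m)$ both have leading term $m^d/d!$.

Define the \emph{weight} of a module $M=V\oplus W$ to be
\[
  w(M)=\frac{\dim V}{p(n)}-\frac{\dim W}{p(m)} .
\]
It is additive in short exact sequences. A module $M$ of dimension vector
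$(P(n),P(m))$ has weight zero. It is semistable if and only if all its
submodules have weight $\le0$, or equivalently all its quotients have
weight $\ge0$. A non-zero submodule has the same slope as $M$ if and only
if its weight is zero.

\subsection{Subsheaves and submodules}
\label{sub:main}

\begin{proposition}\label{prop:weight}
Let $F$ be dominated and let $M'\subset\Phi(F)$ be a submodule. Then
$w(M')\le0$. Equality holds if and only if $M'=\Phi(F')$ for a subsheaf
$F'\subset F$ with $P_{F'}=r(F')\,p$.
\end{proposition}

\begin{proof}
A subsheaf with $P_{F'}=r(F')\,p$ is $n$-regular, by
Proposition~\ref{prop:upper}, so that $w(\Phi(F'))=0$.

Now let $M'=V'\oplus W'$ be any submodule. The claim is clear if $V'=0$.
Otherwise, let $F'(n)\subset F(n)$ be the subsheaf generated by $V'$ and
put $u=r(F')$. By Proposition~\ref{prop:upper},
\begin{equation}\label{eq:two}
  \dim V'\le h^0(F'(n))\le u\,p(n).
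\end{equation}
If $\dim V'<u\,p(n)$, then the difference is at least $1/r$. Since
$1\le u\le r$, condition (T:2) and Lemma~\ref{lem:lower} give
\[
  \frac{\dim V'}{p(n)}\le u\Bigl(1-\frac1{rP(n)}\Bigr)
  <\frac{\dim V'H}{p(m)}\le\frac{\dim W'}{p(m)},
\]
that is, $w(M')<0$.

If instead equality holds throughout \eqref{eq:two}, then $V'=H^0(F'(n))$
and, by Proposition~\ref{prop:upper}, $F'$ is $n$-regular with
$P_{F'}=up$. By Lemma~\ref{lem:CM}, $W'$ contains $V'H=H^0(F'(m))$. Hence
$w(M')\le w(\Phi(F'))=0$, with equality only if $M'=\Phi(F')$.
\end{proof}

Applied to a destabilising quotient, the same proposition takes us from
modules back to sheaves.

\begin{proposition}\label{prop:converse}
Let $M$ be a semistable module of dimension vector $(P(n),P(m))$, and let
$\Phiadj(M)\to E$ be a surjection with $P_E=P$. Then $E$ is semistable and
the adjoint map $M\to\Phi(E)$ is an isomorphism.
\end{proposition}

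\begin{proof}
Let $E_0\subset E$ be the largest subsheaf of dimension less than $d$, and
let $F$ be the last Harder--Narasimhan factor of $E/E_0$. Then $F$ is a
semistable quotient of $E$ with $p_F\le p_{E/E_0}\le p$, so it is
dominated. The image of the map $M\to\Phi(F)$ adjoint to
$\Phiadj(M)\to F$ has weight $\ge0$, being a quotient of $M$. By
Proposition~\ref{prop:weight}, this image is $\Phi(F')$ for some
$F'\subset F$ with $P_{F'}=r(F')\,p$. By adjunction, the surjection
$\Phiadj(M)\to F$ factors through $F'$, and so $F'=F$.

Thus $p_F=p_{E/E_0}=p$, which forces $E_0=0$ and $E=F$. So $E$ is
semistable and $M\to\Phi(E)$ is surjective. As $E$ is $n$-regular by
Proposition~\ref{prop:upper}, the two modules have the same dimension.
\end{proof}

We can now prove \cite[Theorem~5.10]{AK}, with purity deleted from the
conditions in part (a).

\begin{theorem}\label{thm:main}
Assume \textup{(T:1)} and \textup{(T:2)}. Let $E$ be a sheaf on $X$ with
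$P_E=P$, and put $M=\Phi(E)$.
\begin{enumerate}
\item[(a)] $E$ is semistable if and only if $E$ is $n$-regular and $M$ is
semistable.
\end{enumerate}
When $E$ is semistable, the following also hold.
\begin{enumerate}
\item[(b)] Stability of $E$ is equivalent to stability of $M$.
\item[(c)] $\Phi$ and $\Phiadj$ induce mutually inverse,
inclusion-preserving bijections between the non-zero subsheaves
$E'\subset E$ with $p_{E'}=p$ and the non-zero submodules of $M$ whose
slope is that of $M$.
\item[(d)] If $E_1\subset E_2$ correspond to $M_1\subset M_2$ under
\textup{(c)}, then
\[
  M_2/M_1\cong\Phi(E_2/E_1),\qquad E_2/E_1\cong\Phiadj(M_2/M_1).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If $E$ is semistable, then it is dominated. So $E$ is $n$-regular by
Proposition~\ref{prop:upper}, and $M$ is semistable by
Proposition~\ref{prop:weight}. Conversely, if $E$ is $n$-regular, then $M$
has dimension vector $(P(n),P(m))$ and $\Phiadj(M)\cong E$, by
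Lemmas~\ref{lem:CM} and~\ref{lem:counit}. If $M$ is also semistable, then
so is $E$, by Proposition~\ref{prop:converse}. This proves (a).

Let $E$ be semistable. By Proposition~\ref{prop:weight}, $\Phi$ maps the
first set in (c) onto the second. Each $E'$ in the first set is
$n$-regular, by Proposition~\ref{prop:upper}. So Lemma~\ref{lem:counit}
identifies $\Phiadj\Phi(E')\to\Phiadj\Phi(E)$ with the inclusion
$E'\subset E$. Thus $\Phiadj$ provides the inverse, and inclusions are
preserved by functoriality. This proves (c).

Part (b) follows, because stability on either side says that the
corresponding set in (c) has one element. In (d), the first isomorphism
holds because $H^1(E_1(n))=H^1(E_1(m))=0$, and the second because
$\Phiadj$ is right exact.
\end{proof}

For semistable $E$, let $\gr E$ be the sum of the factors of a maximal
chain of subsheaves with reduced polynomial $p$. Define $\gr M$ likewise,
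using submodules of the same slope as $M$. Two semistable sheaves, or
modules, are \emph{S-equivalent} if these sums are isomorphic.

\begin{corollary}\label{cor:S}
Two semistable sheaves with Hilbert polynomial $P$ are S-equivalent if and
only if their images under $\Phi$ are S-equivalent.
\end{corollary}

\begin{proof}
Maximal chains correspond by (c). So $\gr M\cong\Phi(\gr E)$ and
$\gr E\cong\Phiadj(\gr M)$ by (d).
\end{proof}

\begin{remark}
In \cite{AK}, the range $m\gg n\gg0$ is specified by five conditions
(C:1)--(C:5), in place of our (T:1) and (T:2). Those conditions take the
necessary estimates as hypotheses, and for any pair $n,m$ satisfying them
the original statement can be checked in a few lines, as follows.

Let $E$ be pure and $n$-regular with $P_E=P$. By (C:2), $E$ is semistable
if and only if
\begin{equation}\label{eq:LS}
  h^0(E'(n))\,P\le P(n)\,P_{E'}\qquad\text{for all } E'\subset E,
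\end{equation}
and then equality means that $P_{E'}=r(E')\,p$. If $E'(n)$ is generated by
$V'\subset H^0(E(n))$, then (C:4) and (C:5) give that $V'H=H^0(E'(m))$ and
that $w(V'\oplus V'H)$ has the sign of $(\dim V')P-P(n)P_{E'}$. For
semistable $E$, this and $V'\subset H^0(E'(n))$ yield the conclusion of
Proposition~\ref{prop:weight}. If instead some $E''$ violates
\eqref{eq:LS}, then $V'=H^0(E''(n))$ generates a submodule of positive
weight, because $E'\subset E''$. This gives (a) for pure sheaves. Finally,
if $E$ is semistable and $p_{E'}=p$, then $E'$ is $n$-regular by (C:1)
applied to $E'\oplus E/E'$. The proof of (b)--(d) is then unchanged.
\end{remark}

\section{The moduli space}
\label{sec:moduli}

In this section, we show how the absence of a purity hypothesis in
Proposition~\ref{prop:converse} shortens the construction of the moduli
space in \cite[\S\S4 and~6]{AK}. The sheaves now form a closed subscheme
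of the space of semistable modules, so no separate proof of properness is
needed. All schemes here are of finite type over $\kk$.

Fix vector spaces $V$ and $W$ of dimensions $P(n)$ and $P(m)$. Let
$R^{ss}\subset\Hom(V\otimes H,W)$ be the open set of semistable modules,
with its action of $\Gamma=\GL(V)\times\GL(W)$. We quote three general
results, none of which was used above.
\begin{enumerate}
\item There is a good quotient $R^{ss}\to\cM_A$ with $\cM_A$ projective.
Its fibres over closed points are the S-equivalence classes, and the
stable modules form the preimage of an open subset \cite{Ki}.
\item A closed $\Gamma$-invariant subscheme $Z\subset R^{ss}$ has a good,
hence categorical, quotient $Z\qquot\Gamma$. The map
$Z\qquot\Gamma\to\cM_A$ is finite and injective, and it is a closed
immersion in characteristic zero
\cite[Chapter~1, \S2 and Appendix~1.C]{MFK}.
\item For any sheaf on $X\times S$, the functor of its flat quotients with
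Hilbert polynomial $P$ is represented by a projective $S$-scheme
\cite{Gr}.
\end{enumerate}

\begin{theorem}\label{thm:moduli}
The functor of flat families of semistable sheaves on $X$ with Hilbert
polynomial $P$ is corepresented by a projective scheme $\cM_X$, whose
closed points are the S-equivalence classes. An open subscheme
corepresents the subfunctor of stable sheaves. The functor $\Phi$ induces
a finite injective morphism $\cM_X\to\cM_A$, which is a closed immersion
in characteristic zero.
\end{theorem}

\begin{proof}
The push-out \eqref{eq:pushout} defines $\Phiadj$ for families of modules,
compatibly with base change. For a flat family $\cE$ of semistable sheaves
with polynomial $P$ over $S$, let $\Phi(\cE)$ be the sum of the direct
images on $S$ of $\cE(n)$ and $\cE(m)$. As the fibres are $n$-regular,
both summands are locally free and commute with base change.

Let $\MM$ be the tautological module on $R^{ss}$, and let $Z\to R^{ss}$ be
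the scheme given by (3) for the sheaf $\Phiadj(\MM)$. An $S$-point of $Z$
consists of a map $\tau\colon S\to R^{ss}$ and a flat quotient
$\Phiadj(\tau^*\MM)\to\cE$ with polynomial $P$. By
Proposition~\ref{prop:converse}, the fibres of $\cE$ at closed points are
semistable and $\tau^*\MM\to\Phi(\cE)$ is an isomorphism. By
Lemma~\ref{lem:counit}, the quotient map is then an isomorphism on these
fibres. Since $\cE$ is flat, its kernel is zero by Nakayama's lemma. So
the $S$-point is determined by $\tau$. Thus $Z\to R^{ss}$ is a proper
monomorphism, that is, a closed immersion, and it is $\Gamma$-equivariant.

Conversely, a flat family $\cE$ of semistable sheaves, together with
trivialisations of the two summands of $\Phi(\cE)$, determines a map
$\tau$, and the counit makes it an $S$-point of $Z$. Hence $Z$ represents
the functor of families with such trivialisations. Trivialisations exist
Zariski-locally and are unique up to $\Gamma$. Therefore a natural
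transformation from the moduli functor to a scheme is the same as a
$\Gamma$-invariant morphism from $Z$ to that scheme, and so
$\cM_X=Z\qquot\Gamma$ corepresents the moduli functor.

Projectivity and the properties of $\cM_X\to\cM_A$ follow from (1) and
(2). The closed points are identified by (1) and Corollary~\ref{cor:S}. By
(1) and Theorem~\ref{thm:main}(b), the stable sheaves form the preimage in
$Z$ of an open subscheme of $\cM_X$. A good quotient remains good over an
open subscheme, so the same argument applies to the stable subfunctor.
\end{proof}

\end{document}
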